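\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Small traces in the codifferent]{Totally positive elements of small trace\\ in the codifferent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(F)$ be the least trace of a totally positive element in the codifferent of a totally real field $F$ of degree $d$. Siegel's work on diagonal restrictions of Hilbert Eisenstein series gives $m(F)\le d/6+1$. We replace the constant $1/6$ by $1/(\pi e)$ for all fields of large degree. We also determine when $m(F)$ is of order $d$: this happens exactly when $F$ has a subfield of bounded index and bounded root discriminant. In each fixed degree, all but finitely many fields inherit their minimal trace from a proper subfield. The upper bound rests on a count of algebraic integers of small height which is uniform in the field.
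\end{abstract}

\maketitle

\section{\bf Introduction}\label{sect1}

In 1969, Siegel computed the values of the zeta function of a totally real field at negative odd integers by restricting Hilbert Eisenstein series to the diagonal \cite{Si}. His computation has a consequence in the geometry of numbers. Let $F$ be totally real of degree $d$, with ring of integers $\OO_F$ and different $\partial_F$, and put
\begin{equation}
m(F)=\min\{\tr_{F/\Q}\nu:\ \nu\in\partial_F^{-1},\ \nu \text{ totally positive}\}.
\end{equation}
This is a positive integer. The restriction of the Eisenstein series of parallel weight $2$ is a modular form of weight $2d$ for $\SL_2(\Z)$. Its constant term is non-zero, and its next non-zero coefficient is the one of index $m(F)$. Siegel's theorem on the constant terms of modular forms therefore gives
\begin{equation}\label{eq:siegel}
m(F)\le \dim M_{2d}(\SL_2(\Z))\le \lfloor d/6\rfloor+1.
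\end{equation}
The bound does not involve the discriminant. Totally positive elements of small trace in $\partial_F^{-1}$ have since become a tool for studying universal quadratic forms, for instance in the work of Kala and Yatsyna \cite{KY}.

Two questions arise. Can the constant $1/6$ be lowered? And for which fields is $m(F)$ really of order $d$? The first inequality in \eqref{eq:siegel} is all that can be said about an arbitrary modular form of weight $2d$. One may also use the positivity of the coefficients, as Rains did for unimodular lattices \cite{Ra}, but the gain over the dimension count obtained there is very small. We work instead with the algebraic integers of $F$. In Sections \ref{sect3}--\ref{sect5} we count those of small height and insert the count in the Poisson summation formula. This answers the first question.

\begin{theorem}\label{theo1.1}
There is an absolute constant $d_0$ such that every totally real field $F$ of degree $d\ge d_0$ satisfies
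$$
m(F)\le \frac{d}{\pi e}+\log d .
$$
\end{theorem}

Here $\pi e=8.539\ldots$. The proof gives more: every translate of the simplex cut out by total positivity and this bound on the trace contains a point of $\partial_F^{-1}$ (Theorem \ref{theo5.1}).

For some fields a better bound is already available. If $\partial_F^{-1}=\gamma\mathfrak a^2$ with $\gamma$ totally positive, then $(\mathfrak a,\tr_{F/\Q}\gamma x^2)$ is a positive definite unimodular lattice. The theorem of Rains and Sloane \cite{RSl} then gives $m(F)\le 2\lfloor d/24\rfloor+2$ for $d\neq 23$. But the different need not be a square in the narrow class group, as $\Q(\sqrt3)$ shows. Theorem \ref{theo1.1} makes no assumption on $F$.

The second question is treated in Section \ref{sect6}. For a number field $k$ of discriminant $D_k$, write $\rd(k)=|D_k|^{1/[k:\Q]}$ for the root discriminant, and set
\begin{equation}
\rho(F)=\min_{k\subseteq F}\ [F:k]\,\rd(k).
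\end{equation}

\begin{theorem}\label{theo1.2}
Let $F$ be a totally real field of degree $d$.\hfill\break
(1) One has $m(F)\ge d/\rho(F)$.\hfill\break
(2) If $m(F)\ge\eps d$ with $0<\eps\le 1/2$, then
$$
\log\rho(F)\le C\,\eps^{-2}\log^2(1/\eps),
$$
where $C$ is an absolute constant.\hfill\break
In particular, along any sequence of totally real fields, $m(F)/d\to0$ if and only if $\rho(F)\to\infty$.
\end{theorem}

Part (1) is elementary. The main step in part (2) is Proposition \ref{prop6.3}. It says that a totally real field can contain exponentially many integers with bounded conjugates only if they generate a subfield of bounded index and bounded root discriminant.

Martinet \cite{Ma} constructed an infinite tower of totally real fields of root discriminant less than $1059$. Combining this with the two theorems, we obtain
\begin{equation}\label{eq:limsup}
\frac1{1059}\le\limsup_{[F:\Q]\to\infty}\frac{m(F)}{[F:\Q]}\le\frac1{\pi e}.
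\end{equation}
So \eqref{eq:siegel} has the right order of magnitude but not the right constant. We do not determine the value of the limit superior in \eqref{eq:limsup}.

When the degree is fixed, subfields govern $m(F)$ almost completely.

\begin{theorem}\label{theo1.3}
Let $d\ge2$. All but finitely many totally real fields $F$ of degree $d$ have a proper subfield $k$ with $m(F)=m(k)$. In particular, $m(F)=1$ for all but finitely many $F$ of degree $d$ whose only proper subfield is $\Q$.
\end{theorem}

Several of our tools are adapted from earlier work. Applying $|\norm(\alpha-\beta)|\ge1$ to many pairs at once is Blichfeldt's method, which Rogers \cite{Ro} used to bound discriminants from below. Loher and Masser \cite{LM} used arguments of this kind to count elements of bounded height uniformly in the field. Bounding covering radii by Poisson summation is familiar from Banaszczyk \cite{Ba}, as is the Gaussian estimate in Lemma \ref{lem6.2}. Section \ref{sect6} relies on results of Hou, Leung and Xiang \cite{HLX}, Regev and Stephens-Davidowitz \cite{RSD}, and Klartag and Lehec \cite{KL}, which are stated there.

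\section{\bf The codifferent and its behaviour in extensions}\label{sect2}

Let $F$ be totally real of degree $d\ge2$. We regard $F$ as a subset of $\R^d$ by means of its real embeddings and write $\alpha=(\alpha_1,\dots,\alpha_d)$. A real number $v$ is identified with $(v,\dots,v)$, and $\tr x=\sum_j x_j$ for $x\in\R^d$. The lattices $\OO_F$ and $\partial_F^{-1}$ are dual for the standard inner product. The covering radius of a lattice $\Lambda$ in its real span is denoted by $\mu(\Lambda)$. All constants implied by $\ll$ and $\asymp$ are absolute.

\begin{lemma}\label{lem2.1}
If $k\subseteq F$ has degree $n$, then $m(F)\ge m(k)\ge n/\rd(k)$.
\end{lemma}

\begin{proof}
The map $\tr_{F/k}$ sends $\partial_F^{-1}$ into $\partial_k^{-1}$. It preserves total positivity and the trace to $\Q$, which gives the first inequality. A totally positive $\nu\in\partial_k^{-1}$ has norm at least $D_k^{-1}$. The second inequality follows on comparing the arithmetic and geometric means of its conjugates.
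\end{proof}

This proves part (1) of Theorem \ref{theo1.2}.

\begin{proof}[Proof of Theorem \ref{theo1.3}]
Suppose that $F_1,F_2,\dots$ are pairwise non-isomorphic counterexamples of degree $d$. Let $k$ be a field of largest degree which embeds in infinitely many of them. After passing to a subsequence, we may assume that $k$ is a proper subfield of every $F_i$. Let $U_i\subset\R^d$ be the real span of $k$, and let $M_i$ be the orthogonal projection of $\OO_{F_i}$ to $U_i^\perp$.

We claim that the length of a shortest non-zero vector of $M_i$ tends to infinity. Otherwise, after subtracting elements of $\OO_k$, we find for infinitely many $i$ an element $\alpha^{(i)}\in\OO_{F_i}\setminus k$ whose conjugates are bounded independently of $i$. There are finitely many possibilities for its minimal polynomial over $k$. So one proper extension of $k$ embeds in infinitely many $F_i$, contrary to the choice of $k$.

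The dual of $M_i$ is $\partial_{F_i}^{-1}\cap U_i^\perp$, the kernel of $\tr_{F_i/k}$ on $\partial_{F_i}^{-1}$. By the claim and the transference theorem \cite{Ba}, its covering radius tends to $0$. Moreover, $\tr_{F_i/k}$ maps $\partial_{F_i}^{-1}$ onto $\partial_k^{-1}$, because $\OO_k$ is a direct summand of the $\Z$-module $\OO_{F_i}$. Take a totally positive $\nu\in\partial_k^{-1}$ of trace $m(k)$. It has preimages $\nu_i\in\partial_{F_i}^{-1}$ whose distance from $\nu/[F_i:k]$ tends to $0$. For large $i$ they are totally positive, so $m(F_i)\le m(k)$. Equality holds by Lemma \ref{lem2.1}, and this is a contradiction. The last assertion follows from $m(\Q)=1$.
\end{proof}

\section{\bf Poisson kernels and integers of small height}\label{sect3}

Let $\HH$ be the upper half plane. For $\alpha\in\OO_F$ and $z=(z_1,\dots,z_d)\in\HH^d$, define
$$
P(\alpha,z)=\prod_{j=1}^d\frac{\im z_j}{|z_j-\alpha_j|^2}.
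$$

\begin{lemma}\label{lem3.1}
For every $z\in\HH^d$, fewer than $d^2$ elements $\alpha\in\OO_F$ satisfy $P(\alpha,z)>3\cdot2^{-d}$.
\end{lemma}

\begin{proof}
The numbers $u_j(\alpha)=(\alpha_j-z_j)/(\alpha_j-\bar z_j)$ have absolute value $1$, and
$$
|u_j(\alpha)-u_j(\beta)|=\frac{2\,(\im z_j)\,|\alpha_j-\beta_j|}{|z_j-\alpha_j|\,|z_j-\beta_j|}.
$$
If $\alpha\ne\beta$ both satisfy the inequality of the lemma, it follows that
$$
\prod_{j=1}^d|u_j(\alpha)-u_j(\beta)|=2^d\,|\norm_{F/\Q}(\alpha-\beta)|\,\sqrt{P(\alpha,z)P(\beta,z)}>3 .
$$
Suppose that there are $N=d^2$ such elements. For each $j$, Hadamard's inequality for the Vandermonde determinant shows that the product of $|u_j(\alpha)-u_j(\beta)|$ over the $N(N-1)$ ordered pairs is at most $N^N$. Hence $3^{N-1}<N^d$, that is, $3^{d^2-1}<d^{2d}$. This is false for all $d\ge2$.
\end{proof}

We pass to smaller values of $P$ by moving a single coordinate of $z$.

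\begin{proposition}\label{prop3.2}
For $z\in\HH^d$ and $0<p\le 6\cdot2^{-d}$, one has
$$
\#\{\alpha\in\OO_F:\ P(\alpha,z)\ge p\}\le\frac{19\,d^2}{2^d\,p}.
$$
\end{proposition}

\begin{proof}
Put $\lambda=3\cdot2^{-d}$. For $p>\lambda$ the bound follows from Lemma \ref{lem3.1}. So assume that $p\le\lambda$, and put $r=p/(2\lambda)\le1/2$.

Let $\phi$ be a M\"obius map from the unit disc onto $\HH$ with $\phi(0)=z_1$. Write $z(u)=(\phi(u),z_2,\dots,z_d)$ and $\phi^{-1}(\alpha_1)=e^{i\theta_\alpha}$. The transformation law of the Poisson kernel gives
$$
P(\alpha,z(u))=P(\alpha,z)\,\frac{1-|u|^2}{|u-e^{i\theta_\alpha}|^2}.
$$
Let $u=(1-r)e^{i\theta}$ with $|\theta-\theta_\alpha|\le r$. Then $1-|u|^2>r$ and
$$
|u-e^{i\theta_\alpha}|^2=r^2+(1-r)|e^{i\theta}-e^{i\theta_\alpha}|^2\le2r^2 .
$$
Thus $P(\alpha,z)\ge p$ implies $P(\alpha,z(u))>p/(2r)=\lambda$.

Each $\alpha$ to be counted therefore gives an arc of length $2r$ in $\R/2\pi\Z$. By Lemma \ref{lem3.1}, every $\theta$ lies in fewer than $d^2$ of these arcs. So their number is at most $\pi d^2/r=6\pi d^2\,2^{-d}/p$.
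\end{proof}

For $y>0$ and $\xi\in\R^d$, put
$$
w_y(\xi)=\prod_{j=1}^d\Big(1+\frac{\xi_j^2}{y^2}\Big)^{-1}\le 1.
$$
For $v\in\R$, this is related to $P$ by
\begin{equation}\label{eq:wP}
w_y(\alpha+v)=y^d\,P\big(\alpha,(-v+iy,\dots,-v+iy)\big).
\end{equation}
The few elements with $P>6\cdot 2^{-d}$ will be handled by the following individual bound.

\begin{lemma}\label{lem3.3}
If $\alpha\in\OO_F\setminus\Z$, then for all $v\in\R$ and $y>0$,
$$
w_y(\alpha+v)\le\Big(1+\frac1{2y^2}\Big)^{-d/2}.
$$
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_l$ be the distinct conjugates of $\alpha$. Then $l\ge2$, and each of them occurs $d/l$ times among the $\alpha_j$. Since $(\beta_i-\beta_j)^2\le2(\beta_i+v)^2+2(\beta_j+v)^2$, we have
$$
\log\Big(1+\frac{(\beta_i-\beta_j)^2}{2y^2}\Big)\le\log\Big(1+\frac{(\beta_i+v)^2}{y^2}\Big)+\log\Big(1+\frac{(\beta_j+v)^2}{y^2}\Big).
$$
Average this over the pairs $i\ne j$. The right side becomes $-\frac2d\log w_y(\alpha+v)$. The average of $\log(\beta_i-\beta_j)^2$ is non-negative, because the discriminant of $\alpha$ is a non-zero integer. As $t\mapsto\log(1+e^t/(2y^2))$ is convex and increasing, the average of the left side is at least $\log(1+1/(2y^2))$.
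\end{proof}

\section{\bf The Fourier transform of a weighted simplex}\label{sect4}

For $T>0$, let
$$
\Delta_T=\{x\in\R^d:\ x_1,\dots,x_d>0,\ \tr x<T\}.
$$
Fix a real number $b\ge1$. Let $f=f_{T,b}$ be the probability density on $\R^d$ which vanishes outside $\Delta_T$ and is proportional on $\Delta_T$ to
$$
(T-\tr x)\prod_{j=1}^dx_j^{2b-1}.
$$
It is continuous. Its Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\,\xi\cdot x}\,dx$.

Put $\sigma(t)=(\sin\pi t/\pi t)^2$. Then $0\le\sigma\le1$, the function $\sigma$ vanishes on $\Z\setminus\{0\}$, and
\begin{equation}\label{eq:sigma}
\sum_{l\in\Z}\sigma(t+l)=1\qquad(t\in\R).
\end{equation}
We define
\begin{equation}\label{eq:S}
S(T,b)=\sum_{\alpha\in\OO_F\setminus\Z}|\hat f_{T,b}(\alpha)|\ \sigma\Big(\frac{\tr\alpha}{d}\Big).
\end{equation}

\begin{lemma}\label{lem4.1}
If $S(T,b)<1$, then every translate of $\Delta_{T+2}$ meets $\partial_F^{-1}$. In particular, $m(F)<T+2$.
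\end{lemma}

\begin{proof}
Consider
$$
g(x)=\int_0^1\!\!\int_0^1f\Big(x-\frac{u+u'}{d}\Big)\,du\,du'.
$$
This function is continuous and vanishes outside $\Delta_{T+2}$. Also $|\hat g(\xi)|=|\hat f(\xi)|\,\sigma(\tr\xi/d)$. In particular, $\hat g(0)=1$ and $\hat g$ vanishes at the non-zero rational integers. The periodization of $g$ is thus continuous with an absolutely convergent Fourier series. For every $x\in\R^d$ we get
$$
\sum_{\nu\in\partial_F^{-1}}g(x+\nu)=\sqrt{D_F}\sum_{\alpha\in\OO_F}\hat g(\alpha)\,e^{2\pi i\,\alpha\cdot x}\ge\sqrt{D_F}\,\big(1-S(T,b)\big)>0 .
$$
Hence $x+\nu\in\Delta_{T+2}$ for some $\nu\in\partial_F^{-1}$.
\end{proof}

\begin{proposition}\label{prop4.2}
Put $h=2bd+1$ and $B(t)=\Gamma(h+1)\,e^t\,t^{-h}$. For every $\xi\in\R^d$ and every $y>0$,
$$
|\hat f_{T,b}(\xi)|\le B(2\pi Ty)\int_\R w_y(\xi+v)^b\,\frac{y\,dv}{\pi(y^2+v^2)}.
$$
\end{proposition}

\begin{proof}
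Let
$$
I(T,\xi)=\int_{\Delta_T}(T-\tr x)\prod_jx_j^{2b-1}\,e^{-2\pi i\,\xi\cdot x}\,dx,
$$
so that $\hat f(\xi)=I(T,\xi)/I(T,0)$. For $\operatorname{Re}s>0$, Fubini's theorem gives
$$
\int_0^\infty I(T,\xi)\,e^{-sT}\,dT=\Gamma(2b)^d\,s^{-2}\prod_{j=1}^d(s+2\pi i\xi_j)^{-2b}.
$$
For $\xi=0$ this shows that $I(T,0)=\Gamma(2b)^d\,T^h/\Gamma(h+1)$. In general the right side is integrable on the line $s=2\pi(y+iv)$, and Laplace inversion along that line yields
\begin{align*}
|I(T,\xi)|&\le\Gamma(2b)^d\,e^{2\pi Ty}\,(2\pi y)^{-2bd}\int_\R\frac{w_y(\xi+v)^b}{4\pi^2(y^2+v^2)}\,dv\\
&=\frac12\,\Gamma(2b)^d\,e^{2\pi Ty}\,(2\pi y)^{-h}\int_\R w_y(\xi+v)^b\,\frac{y\,dv}{\pi(y^2+v^2)}.
\end{align*}
It remains to divide by $I(T,0)$.
\end{proof}

The measure in Proposition \ref{prop4.2} has total mass $1$. The parameter $y$ may be chosen separately for each $\xi$. The function $B$ is smallest at $t=h$, where Stirling's formula gives
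\begin{equation}\label{eq:Bh}
B(h)\ll\sqrt h .
\end{equation}

\section{\bf The main estimate}\label{sect5}

The following statement contains Theorem \ref{theo1.1}.

\begin{theorem}\label{theo5.1}
There is an absolute constant $d_0$ with the following property. If $F$ is totally real of degree $d\ge d_0$ and $T'=d/(\pi e)+\log d$, then every translate of $\Delta_{T'}$ contains a point of $\partial_F^{-1}$.
\end{theorem}

\begin{proof}
Take
$$
T=\frac{d+4\log d}{\pi e},\qquad b=1+\frac1d,\qquad h=2d+3 .
$$
For large $d$ we have $T+2\le T'$. By Lemma \ref{lem4.1}, it is enough to prove that $S(T,b)\to0$ as $d\to\infty$, uniformly in $F$. We use Proposition \ref{prop4.2} with the two values
$$
y_0=\frac{h}{2\pi T},\qquad y_1=\frac{d}{2\pi T}.
$$
They tend to $e$ and $e/2$ respectively, so we may assume that $1\le y_1\le y_0\le3$.

Write $P_v(\alpha)=y_1^{-d}\,w_{y_1}(\alpha+v)$. By \eqref{eq:wP}, this equals $P(\alpha,z)$ for a point $z$ depending only on $v$ and $y_1$. Call $\alpha\in\OO_F$ \emph{exceptional} if $P_v(\alpha)>6\cdot2^{-d}$ for some $v\in\R$. This depends only on the class of $\alpha$ modulo $\Z$. Split \eqref{eq:S} as $S_0+S_1$, where $S_0$ is the contribution of the exceptional elements.

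We first estimate $S_0$. Since $|\partial_v\log P_v(\alpha)|\le d/y_1\le d$, moving $v$ to the nearest point of $\frac1d\Z$ changes $P_v(\alpha)$ by a factor at most $e^{1/2}<2$. So every exceptional class contains an element $\alpha$ with $P_v(\alpha)>3\cdot2^{-d}$ for some $v\in\{0,\frac1d,\dots,\frac{d-1}d\}$. By Lemma \ref{lem3.1}, there are at most $d^3$ exceptional classes. For $\alpha\in\OO_F\setminus\Z$, Proposition \ref{prop4.2} with $y=y_0$, Lemma \ref{lem3.3} and \eqref{eq:Bh} give
$$
|\hat f(\alpha)|\ll\sqrt d\,(19/18)^{-d/2}.
$$
Summing over each class by means of \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:S0}
S_0\ll d^{7/2}\,(19/18)^{-d/2}.
\end{equation}

We now turn to $S_1$. Fix $v\in\R$. A non-exceptional $\alpha$ has $P_v(\alpha)\le6\cdot2^{-d}$. Therefore Proposition \ref{prop3.2} gives
\begin{align*}
\sum_{\alpha\text{ non-exceptional}}P_v(\alpha)^b
&\le\int_0^{6\cdot2^{-d}}b\,p^{b-1}\,\frac{19\,d^2}{2^d\,p}\,dp\\
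&=19\,d^2(d+1)\,2^{-d}\,(6\cdot2^{-d})^{1/d}\ \ll\ d^3\,2^{-d}.
\end{align*}
Note that $w_{y_1}(\alpha+v)^b=y_1^{d+1}P_v(\alpha)^b$ and $2\pi Ty_1=d$. Proposition \ref{prop4.2} with $y=y_1$ now shows that
$$
S_1\ll B(d)\,d^3\,(y_1/2)^d .
$$
By Stirling's formula,
$$
B(d)=\frac{(2d+3)!\,e^d}{d^{2d+3}}\ll\sqrt d\,\Big(\frac4e\Big)^d .
$$
Consequently,
\begin{equation}\label{eq:S1}
S_1\ll d^{7/2}\Big(\frac{d}{\pi eT}\Big)^d=d^{7/2}\Big(1+\frac{4\log d}{d}\Big)^{-d}\ll d^{-1/2}.
\end{equation}
The theorem follows from \eqref{eq:S0} and \eqref{eq:S1}.
\end{proof}

\section{\bf Fields with large minimal trace}\label{sect6}

For $L\ge1$, let
$$
A_L(F)=\{\alpha\in\OO_F:\ \max_j|\alpha_j|\le L\}.
$$
We first describe the fields in which this set is exponentially large. We then show that $m(F)\ge\eps d$ forces $F$ to be such a field.

\subsection{Results from the literature}

The \emph{root covolume} of a Euclidean lattice of rank $n$ is the $n$-th root of its covolume. The lattice is \emph{semistable} if no non-zero sublattice has smaller root covolume. A quotient by a primitive sublattice is always metrized by orthogonal projection. A non-zero quotient of a semistable lattice has root covolume at most that of the lattice. We use three known results.

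\smallskip
(a) Every Euclidean lattice $\Lambda$ has a filtration $0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_s=\Lambda$ by primitive sublattices whose successive quotients are semistable, with root covolumes $c_1<\dots<c_s$. See \cite{Gr}.

(b) There is an absolute constant $C_1$ such that a semistable lattice of rank $n$ and root covolume $c$ has covering radius at most $C_1c\sqrt n$. Regev and Stephens-Davidowitz \cite[Section 6]{RSD} deduced this from the slicing conjecture, which Klartag and Lehec \cite{KL} have since proved.

(c) Let $U$ and $V$ be non-zero $\Q$-subspaces of a number field. Let $UV$ be the span of all products, and let $H=\{x:\ xUV\subseteq UV\}$, which is a subfield. Then
$$
\dim UV\ge\dim U+\dim V-\dim H .
$$
This analogue of Kneser's theorem is due to Hou, Leung and Xiang \cite{HLX}.

\subsection{Integers with bounded conjugates}

\begin{lemma}\label{lem6.1}
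Let $k$ be a totally real field of degree $n$ which is spanned over $\Q$ by $A_R(k)$. Then
$$
\mu(\partial_k^{-1})\le C_1R\,\sqrt{n/\rd(k)} .
$$
\end{lemma}

\begin{proof}
Apply (a) to $\Lambda=\partial_k^{-1}\subset\R^n$. The root covolume of $\Lambda$ is $\rd(k)^{-1/2}$, so $c_1\le\rd(k)^{-1/2}$. As $A_R(k)$ spans $k$, there is a $\beta\in A_R(k)$ with $\beta\Lambda_1\not\subset\Lambda_{s-1}$. Multiplication by $\beta$, followed by projection, is then a non-zero homomorphism
$$
\Lambda_1\longrightarrow\Lambda/\Lambda_{s-1}
$$
of operator norm at most $R$. Its image has root covolume at most $Rc_1$, since the source is semistable. The image also has root covolume at least $c_s$, since the target is semistable. Hence $c_i\le R\,\rd(k)^{-1/2}$ for all $i$. The lemma now follows from (b) and the inequality $\mu(\Lambda)^2\le\sum_i\mu(\Lambda_i/\Lambda_{i-1})^2$.
\end{proof}

\begin{lemma}\label{lem6.2}
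Let $M$ and $\Lambda$ be dual lattices in $\R^n$. For $r>0$, the number of points of $M$ of length at most $r$ is at most $e^{2\pi r\mu(\Lambda)}$.
\end{lemma}

\begin{proof}
For $t>0$ put $\Theta=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2/t}$. Pairing $\lambda$ with $-\lambda$ gives
$$
\sum_{\lambda\in\Lambda}e^{-\pi|\lambda+x|^2/t}\ge e^{-\pi|x|^2/t}\,\Theta .
$$
Integrating over the Voronoi cell of $\Lambda$, we find that $t^{n/2}\ge\covol(\Lambda)\,e^{-\pi\mu(\Lambda)^2/t}\,\Theta$. By Poisson summation,
$$
\sum_{\alpha\in M}e^{-\pi t|\alpha|^2}=\covol(\Lambda)\,t^{-n/2}\,\Theta\le e^{\pi\mu(\Lambda)^2/t}.
$$
So the number of points is at most $\exp(\pi tr^2+\pi\mu(\Lambda)^2/t)$. Take $t=\mu(\Lambda)/r$.
\end{proof}

\begin{proposition}\label{prop6.3}
Let $L\ge2$ and $0<\eta\le1$, and assume that $\#A_L(F)\ge e^{\eta d}$. Then the field $k$ generated by $A_L(F)$ satisfies
$$
[F:k]\le\frac{\log(2L+1)}{\eta},\qquad\log\rd(k)\ll\frac{\log^2L}{\eta}.
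$$
\end{proposition}

\begin{proof}
Let $V$ be the $\Q$-span of $A_L(F)$, and let $r=\dim V$. Note that $1\in V$. Distinct algebraic integers are at distance at least $1$ in the maximum norm. Comparing volumes in the real span of $V$ gives $\#A_L(F)\le(2L+1)^r$. Thus
$$
r\ge\kappa d,\qquad\kappa=\frac{\eta}{\log(2L+1)}.
$$
Since $V\subseteq k$, this proves the first assertion.

Next we show that boundedly many multiplications suffice to span $k$. The spaces $V^j$ increase with $j$, and their union is $k$. Suppose that $V^{j+1}\ne k$ for some $j\ge1$, and let $H$ be the stabilizer of $V^{j+1}$. Then $V\not\subset H$, as otherwise the sequence would be constant from $V^{j+1}$ on. So $HV$ is an $H$-vector space which properly contains $H$, and $\dim HV\ge2\dim H$. Applying (c) to $V^j$ and $HV$, whose product is $V^{j+1}$, we get
$$
\dim V^{j+1}\ge\dim V^j+\dim HV-\dim H\ge\dim V^j+\frac r2 .
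$$
Hence $V^J\ne k$ implies $(J+1)r/2\le d$. It follows that $V^J=k$ for $J=\lfloor2/\kappa\rfloor$.

In particular, $k$ is spanned by $A_{L^J}(k)$. Let $n=[k:\Q]$. The set $A_L(F)=A_L(k)$ lies in the ball of radius $L\sqrt n$ in $\R^n$. Lemmas \ref{lem6.2} and \ref{lem6.1} give
$$
\eta n\le\log\#A_L(k)\le2\pi L\sqrt n\,\mu(\partial_k^{-1})\le2\pi C_1L^{J+1}\,n\,\rd(k)^{-1/2}.
$$
Therefore $\rd(k)\le(2\pi C_1L^{J+1}/\eta)^2$, which implies the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{theo1.2}}

Part (1) was proved in Section \ref{sect2}. For part (2), let $C_0$ be a large absolute constant. If $d\le C_0\eps^{-3}$, the bound follows from $\rho(F)\le d$, which is the choice $k=\Q$. So assume that $d>C_0\eps^{-3}$.

Take $T=\eps d-2\ge\eps d/2$ and $b=2$, so that $h=4d+1$. Since $m(F)\ge T+2$, Lemma \ref{lem4.1} shows that $S(T,2)\ge1$. Put
$$
y=\frac{h}{2\pi T},\qquad\delta=\frac12\log\Big(1+\frac1{2y^2}\Big),\qquad L=y\sqrt{28/\delta}.
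$$
Then $1<y\asymp\eps^{-1}$, $\delta\asymp\eps^2$ and $2\le L\asymp\eps^{-2}$. Apply Proposition \ref{prop4.2} and \eqref{eq:Bh}, and bound one of the two factors of $w_y^2$ by Lemma \ref{lem3.3}. This gives
\begin{equation}\label{eq:lower}
1\le S(T,2)\ll\sqrt d\ e^{-\delta d}\,\sup_{v\in\R}\sum_{\alpha\in\OO_F}w_y(\alpha+v).
\end{equation}

Partition $\R^d$ into the cubes $La+[-L/2,L/2)^d$ with $a\in\Z^d$. By taking differences, we see that each cube contains at most $\#A_L(F)$ points of $\OO_F+v$. A point $\xi$ in the cube with index $a$ satisfies $|\xi_j|\ge L|a_j|/2$ for all $j$. Hence
\begin{align*}
\sum_{\alpha\in\OO_F}w_y(\alpha+v)&\le\#A_L(F)\,\Big(\sum_{l\in\Z}\Big(1+\frac{L^2l^2}{4y^2}\Big)^{-1}\Big)^d\\
&\le\#A_L(F)\,\Big(1+\frac{14y^2}{L^2}\Big)^d\le\#A_L(F)\,e^{\delta d/2}.
\end{align*}
Together with \eqref{eq:lower}, this yields $\#A_L(F)\gg d^{-1/2}e^{\delta d/2}$. Now $\delta d\gg C_0^{2/3}d^{1/3}$, so for $C_0$ large enough,
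$$
\#A_L(F)\ge e^{\delta d/3}.
$$
Proposition \ref{prop6.3} with $\eta=\delta/3$ provides a subfield $k$ with
$$
\log\big([F:k]\,\rd(k)\big)\ll\delta^{-1}\log^2L\ll\eps^{-2}\log^2(1/\eps).
$$
This proves (2), and the last assertion of the theorem follows from (1) and (2).\qed

\end{document}
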